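# The source–sink min–max theorem from Hall's marriage theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bérczi-Kovács and Frank proved a min–max formula for the maximum weight of a source–sink pair in a digraph, a common generalization of the Clar and Fries numbers. We give a short proof of the full theorem, including real weights and the integrality assertion. The only result we quote is Hall's marriage theorem. If Hall's condition fails for a certain relation, reversing one directed cut improves the orientation. If it holds, the matching gives a cover whose cost equals the value of the orientation.

## 1. The theorem

As in [3], let $D=(V,A)$ be a loopless, weakly connected digraph with $n\ge2$ nodes. Add a new reverse arc for each arc of $A$, and let $E$ be the resulting set of $2|A|$ arcs. For a function $z$ and a set $X$, write $z(X)=\sum_{x\in X}z(x)$. The indicator function of $X$ is $\chi_X$.

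An *orientation* is a set $O\subseteq E$ containing exactly one arc from each of the $|A|$ pairs. If no arc of $O$ enters $R\subseteq V$, the arcs of $O$ leaving $R$ form a (possibly empty) *dicut*. Reversing them gives an orientation $O^R$.

Call $O$ *admissible* ("dicut-equivalent" in [3]) if it arises from $A$ by reversing pairwise disjoint dicuts of $A$. Disjoint node sets $(Y_{\rm o},Y_{\rm i})$ form a *source–sink pair* if, in some admissible orientation, all nodes of $Y_{\rm o}$ are sources and all nodes of $Y_{\rm i}$ are sinks.

The *out-star* $v^+$ is the set of arcs of $E$ with tail $v$, and the *in-star* $v^-$ is the set of those with head $v$. Both have *centre* $v$. A function $z$ on $E$ is a *circulation* if $z(v^+)=z(v^-)$ for all $v$.

Given $w_{\rm o},w_{\rm i}:V\to\mathbb R_+$, a *circular cover* is a pair $z_{\rm o},z_{\rm i}:E\to\mathbb R_+$ such that $z=z_{\rm o}+z_{\rm i}$ is a circulation and
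$$z_{\rm o}(v^+)\ge w_{\rm o}(v),\qquad z_{\rm i}(v^-)\ge w_{\rm i}(v)\qquad(v\in V).$$
Its *cost* is $z(A)$.

**Theorem** (Bérczi-Kovács and Frank [3, Theorem 4.1]). *The maximum of $w_{\rm o}(Y_{\rm o})+w_{\rm i}(Y_{\rm i})$ over source–sink pairs equals the minimum cost of a circular cover. If the weights are integers, the minimum is attained by an integer-valued cover.*

### Previous work

Abeledo and Atkinson treated the Clar number of plane bipartite graphs by unimodularity [1], and proved a min–max formula for it by network flows and linear programming duality [2]. Erdős, Frank and Kun [5] passed to general digraphs. They proved the case $w_{\rm o}=0$ for integer weights, using a min–max theorem of Gallai.

The only proof of the full theorem that I know is the one in [3]. It builds a three-layer network with $3|V|$ nodes and $2|V|+6|A|$ arcs, carrying costs and lower bounds. It applies linear programming duality and total unimodularity to the cheapest circulation problem in that network. It then translates an optimal dual solution into a source–sink pair, and an optimal primal solution into a cover.

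### What is new

The contribution is the proof in Section 3. It uses no linear programming duality, total unimodularity, minimum-cost flow theory or negative-cycle criterion. The optimal orientation is simply chosen from a finite set, so there is no dual solution to decode. The network is replaced by a reachability relation on the stars, which carries no costs. The whole difficulty is inequality (2), and that follows from two observations about a single cut.

Some ideas have precedents. Lemma 1 is in [3, 5] and Step 1 is the easy inequality of [3]. Lemma 2 is the classical supply–demand theorem [7]. All three are proved here. Reversing the dicut around a reachable set is used in [5] to characterize sink-stable sets. Reading a matching as a successor relation is familiar from Fulkerson's proof of Dilworth's theorem [6]. Bessy and Thomassé [4] combine an extremal choice with Dilworth's theorem in their work on cyclic stable sets.

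## 2. Two standard facts

**Lemma 1.** *Let $O$ be admissible. Then $z(O)=z(A)$ for every circulation $z$. If no arc of $O$ enters $R$, then $O^R$ is admissible.*

*Proof.* A circulation carries equal amounts into and out of every node set, which gives the first assertion. For the second, consider the property that some $p:V\to\mathbb Z$ satisfies
$$\chi_O(uv)=\chi_A(uv)+p(v)-p(u)\qquad(uv\in E).\tag{1}$$
It holds for $A$, and reversing the dicut leaving a set $R$ preserves it: add $\chi_R$ to $p$. Hence it holds for $O$ and for $O^R$.

Conversely, every orientation with this property is admissible. Along an arc of $A$, the function $p$ drops by $1$ if the arc has been reversed, and is constant otherwise. So no arc of $A$ enters a level set $\{v:p(v)\ge k\}$, $k\in\mathbb Z$, and the dicuts leaving these sets partition the reversed arcs. ∎

For a relation $\to$ on a finite set $\mathcal S$ and for $J\subseteq\mathcal S$, put
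$$N(J)=\{T: S\to T\text{ for some }S\in J\}.$$

**Lemma 2** (Hall's theorem with multiplicities). *Suppose $w:\mathcal S\to\mathbb R_+$ satisfies $w(J)\le w(N(J))$ for all $J\subseteq\mathcal S$. Then there are numbers $t(S,T)\ge0$, zero unless $S\to T$, with*
$$\sum_T t(S,T)=w(S),\qquad \sum_S t(S,T)=w(T).$$
*They can be chosen integral if $w$ is integral.*

*Proof.* For a positive integer $k$, take $\lfloor kw(S)\rfloor$ left copies and $\lceil kw(S)\rceil$ right copies of each $S$, and join them according to $\to$. Every set of left copies has at least as many neighbours as elements. By the marriage theorem [8], some matching covers the left side. Let $t_k(S,T)$ be $1/k$ times the number of its edges from copies of $S$ to copies of $T$.

Take $t=t_1$ if $w$ is integral, and otherwise a limit point of the bounded sequence $(t_k)$. The row sums of $t$ equal $w$ and its column sums are at most $w$. Since the totals agree, the column sums equal $w$. ∎

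## 3. Proof of the theorem

Let $\mathcal S$ be the family of the $2n$ stars, regarded as distinct even if two coincide as sets. Every star is nonempty. Put $w(v^+)=w_{\rm o}(v)$ and $w(v^-)=w_{\rm i}(v)$, and define the *value* of an orientation by
$$F(O)=\sum_{S\in\mathcal S,\ S\subseteq O}w(S).$$
A node $v$ is a source of $O$ exactly when $v^+\subseteq O$, and a sink exactly when $v^-\subseteq O$. It cannot be both. So the maximum in the theorem is the largest value of an admissible orientation.

### Step 1. Every cover is an upper bound

The out-stars are pairwise disjoint, and so are the in-stars. By Lemma 1, every admissible $O$ and every circular cover satisfy
$$z(A)=z_{\rm o}(O)+z_{\rm i}(O)\ \ge \sum_{v^+\subseteq O}z_{\rm o}(v^+)+\sum_{v^-\subseteq O}z_{\rm i}(v^-)\ \ge\ F(O).$$

### Step 2. An optimal orientation satisfies Hall's condition

Fix an admissible $O$ of largest value. Call an arc *free* if it is not in $O$, and call a star *full* if it is contained in $O$. The *core* of a star $S$ is the nonempty set
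$$S^*=\begin{cases}S&\text{if $S$ is full},\\ S\setminus O&\text{otherwise.}\end{cases}$$
Write $S\to T$ if a directed path of free arcs, possibly of length zero, leads from the head of an arc of $S^*$ to the tail of an arc of $T^*$.

Let $J\subseteq\mathcal S$. Let $R$ be the set of nodes reachable by such paths from the heads of the arcs in $\bigcup_{S\in J}S^*$. Thus $T\in N(J)$ exactly when some arc of $T^*$ has its tail in $R$. No free arc leaves $R$, so no arc of $O$ enters $R$. By Lemma 1, $O^R$ is admissible. Compare the stars contained in $O$ with those contained in $O^R$.

* **Every star in $J\setminus N(J)$ is gained.** For such a star $S$, all arcs of $S^*$ enter $R$. Hence $S\not\subseteq O$ and $S\setminus O=S^*\subseteq O^R$. No arc of $S$ leaves $R$, since an entering arc and a leaving arc have neither a common tail nor a common head. Therefore $S\subseteq O^R$.

* **Every lost star is in $N(J)\setminus J$.** If $S\subseteq O$ and $S\not\subseteq O^R$, then some arc of $S^*=S$ leaves $R$. Its tail shows that $S\in N(J)$, and its head shows that $S\notin J$.

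As the weights are nonnegative,
$$F(O^R)-F(O)\ \ge\ w(J\setminus N(J))-w(N(J)\setminus J)\ =\ w(J)-w(N(J)).\tag{2}$$
The left side is at most $0$ by the choice of $O$. So Hall's condition holds, and Lemma 2 supplies numbers $t(S,T)$.

### Step 3. The matching gives a cover of cost $F(O)$

For each pair $S\to T$, choose $e\in S^*$, $f\in T^*$ and a path $P$ of free arcs from the head of $e$ to the tail of $f$. Prepend $e$ to $P$ if $S$ is an out-star, and append $f$ if $T$ is an in-star. In every case, the result is a walk from the centre of $S$ to the centre of $T$.

Send $t(S,T)$ units of flow along this walk. Record the flow on the appended arcs in $z_{\rm i}$ and all other flow in $z_{\rm o}$, counting each traversal of an arc separately.

* The total amounts starting and ending at a node $v$ both equal $w(v^+)+w(v^-)$. So $z=z_{\rm o}+z_{\rm i}$ is a circulation.

* The prepended arcs give $z_{\rm o}(v^+)\ge\sum_Tt(v^+,T)=w_{\rm o}(v)$. The appended arcs give $z_{\rm i}(v^-)=\sum_St(S,v^-)=w_{\rm i}(v)$.

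* The paths $P$ avoid $O$, and an arc in the core of a star lies in $O$ exactly when that star is full. Hence
$$z(A)=z(O)=\sum_{v^+\subseteq O}\sum_Tt(v^+,T)+\sum_{v^-\subseteq O}\sum_St(S,v^-)=F(O).$$

Thus $(z_{\rm o},z_{\rm i})$ is a circular cover of cost $F(O)$, and by Step 1 no cover is cheaper. If the weights are integers, then $t$ is integral, and so is the cover. This proves the theorem. ∎

## Appendix. The proof also gives an algorithm

Nothing in this appendix is needed for the theorem. Bérczi-Kovács and Frank also compute both optima in strongly polynomial time, and we show that this consequence is retained.

Inequality (2) holds for every admissible $O$, and Step 3 needs only Hall's condition. This gives the following procedure.

> Start with $O=A$. Find $J$ maximizing $w(J)-w(N(J))$. If the maximum is positive, replace $O$ by $O^R$ and repeat. Otherwise output $O$ and the cover of Step 3.

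Finding $J$, or $t$ in the last round, is one standard maximum-flow computation in the bipartite graph of the relation $\to$. For $0/1$ weights, which include the Clar and Fries numbers, there are at most $n$ reversals, because each raises $F$ and $F\le n$. For general weights we use the steepest-ascent analysis known from discrete convexity; see Kolmogorov and Shioura [9].

**Proposition.** *For any nonnegative weights, the procedure makes at most $n-1$ reversals.*

*Proof.* We first show that each round reverses a dicut of largest gain. Suppose no arc of $O$ enters $Q$. Let $I$ consist of the stars whose core arcs all have their heads in $Q$. Let $K$ consist of the stars with some core arc whose tail is in $Q$. No free arc leaves $Q$, so $N(I)\subseteq K$.

Every star gained in $O^Q$ lies in $I\setminus K$. Every star in $K\setminus I$ has a core arc leaving $Q$, because its arcs share a head or share a tail. Such a star is therefore full, and is lost. Hence
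$$F(O^Q)-F(O)\le w(I)-w(K)\le w(I)-w(N(I)).$$
By (2) and the choice of $J$, we get $F(O^Q)\le F(O^R)$.

Now describe admissible orientations by the functions $p$ in (1). These are the integer functions with $p(u)-p(v)\in\{0,1\}$ for all $uv\in A$. They form a lattice under pointwise minimum $\wedge$ and maximum $\vee$, and all intervals below are taken in this lattice. We have
$$F(p)=\sum_{S\in\mathcal S}w(S)\min_{uv\in S}\bigl(\chi_A(uv)+p(v)-p(u)\bigr).$$
Clearly $F(p+1)=F(p)$. Also
$$F(p)+F(q)\le F(p\wedge q)+F(p\vee q).\tag{3}$$
Indeed, the minimum for $u^+$ is $g(p)-p(u)$, where $g(p)=\min_{uv\in u^+}(\chi_A(uv)+p(v))$. Here $g(p\wedge q)=\min\{g(p),g(q)\}$ and $g(p\vee q)\ge\max\{g(p),g(q)\}$. In-stars are symmetric.

Let $p_0=0,p_1,\dots$ be the iterates. We have shown that $p_{k+1}$ maximizes $F$ on $[p_k,p_k+1]$. We prove by induction that $p_k$ maximizes $F$ on $[0,k]$; the case $k=0$ is trivial. Let $q\in[0,k+1]$ and $r=q\vee p_k$. By induction, $F(q\wedge p_k)\le F(p_k)$ and $F(r\vee(p_k+1))\le F(p_k+1)$. Two applications of (3) now give
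$$F(q)\le F(r)\le F\bigl(r\wedge(p_k+1)\bigr)\le F(p_{k+1}).$$
Since $D$ is connected, every admissible orientation is described by some $p\in[0,n-1]$. So the procedure reaches an optimum after at most $n-1$ reversals, and then stops by (2). ∎

## References

1. H. Abeledo and G. W. Atkinson, Unimodularity of the Clar number problem, *Linear Algebra Appl.* 420 (2007), 441–448.
2. H. Abeledo and G. W. Atkinson, A min–max theorem for plane bipartite graphs, *Discrete Appl. Math.* 158 (2010), 375–378.
3. E. Bérczi-Kovács and A. Frank, A network flow approach to a common generalization of Clar and Fries numbers, *Discrete Math.* 347 (2024), 114145. Numbering follows arXiv:2307.03285.
4. S. Bessy and S. Thomassé, Spanning a strong digraph by α circuits: a proof of Gallai's conjecture, *Combinatorica* 27 (2007), 659–667.
5. D. Erdős, A. Frank and K. Kun, Sink-stable sets of digraphs, *SIAM J. Discrete Math.* 28 (2014), 1651–1674; arXiv:1205.6071.
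6. D. R. Fulkerson, Note on Dilworth's decomposition theorem for partially ordered sets, *Proc. Amer. Math. Soc.* 7 (1956), 701–702.
7. D. Gale, A theorem on flows in networks, *Pacific J. Math.* 7 (1957), 1073–1082.
8. P. Hall, On representatives of subsets, *J. London Math. Soc.* 10 (1935), 26–30.
9. V. Kolmogorov and A. Shioura, New algorithms for convex cost tension problem with application to computer vision, *Discrete Optim.* 6 (2009), 378–393.
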